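\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Proof}{\par\noindent{\em Proof. }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\Box$\smallskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Hd}{{\cal H}^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf e}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\Large\bf A short proof of Korn's inequality in SBD\\[1mm] for functions with small jump sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
We give a short proof of Friedrich's Korn inequality for planar $SBD^2$ functions, which holds outside a set whose perimeter is bounded by the length of the jump set. We discard at the outset all balls in which the jump set is too dense. A single gluing of rigid motions then reduces the statement to the classical Korn inequality. The argument involves no iteration, no compactness theorem in $SBV$ or $SBD$, and no separate construction at the boundary. It also covers the critical exponent and every space dimension.
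\end{abstract}

\tableofcontents

\section{Introduction}

In linearized models of brittle fracture \cite{FM}, the displacement $u$ is a special function of bounded deformation. Its energy bounds the elastic strain $e(u)$ and the measure of the jump set $J_u$, but does not involve the skew symmetric part of $\nabla u$. In the absence of cracks, Korn's inequality supplies the missing control: on a bounded, connected Lipschitz set $\Omega$ and for $1<p<\infty$, every $v\in W^{1,p}(\Omega,\R^d)$ satisfies
\begin{align}\label{eq:intro}
\Vert\nabla v-A\Vert_{L^p(\Omega)}\le C(\Omega,p)\Vert e(v)\Vert_{L^p(\Omega)}
\end{align}
for some $A\in\R^{d\times d}_{\rm skew}$.

Once cracks are allowed, a small disc can be cut out and rotated without creating strain. An estimate like \eqref{eq:intro} can therefore hold only after part of the body has been discarded. Bounds of this kind for $u$ itself were found in \cite{CCF,F0}. The first bound for the gradient is the following theorem of Friedrich \cite[Theorem 1.1]{F}. The notation is explained in Section \ref{sec:pre}.

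\begin{theorem}\label{th:main}
Let $\Omega\subset\R^2$ be a bounded, connected, open set with Lipschitz boundary, and let $1\le p<2$ and $1\le q<\infty$. There exists $C=C(\Omega,p,q)$ with the following property. To each $u\in SBD^2(\Omega)$ one can associate a set $F\subset\Omega$ of finite perimeter, a matrix $A\in\R^{2\times2}_{\rm skew}$ and a vector $b\in\R^2$ such that
\begin{align*}
{\cal H}^1(\partial^*F)\le C{\cal H}^1(J_u),\qquad |F|\le C({\cal H}^1(J_u))^2
\end{align*}
and
\begin{align}\label{eq:main}
\begin{split}
(i)&\ \ \Vert u-(A\,\cdot+b)\Vert_{L^q(\Omega\setminus F)}\le C\Vert e(u)\Vert_{L^2(\Omega)},\\
(ii)&\ \ \Vert\nabla u-A\Vert_{L^p(\Omega\setminus F)}\le C\Vert e(u)\Vert_{L^2(\Omega)}.
\end{split}
\end{align}
\end{theorem}

The purpose of this note is to give a simple proof of Theorem \ref{th:main}. At no extra cost, the argument yields a stronger statement, due to Conti, Focardi and Iurlano \cite{CFI} in the plane and to Cagnetti, Chambolle and Scardia \cite{CCS} in general.

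\begin{theorem}\label{th:general}
Let $d\ge2$, let $\Omega\subset\R^d$ be a bounded, connected, open set with Lipschitz boundary, and let $1<p<\infty$. There exists $C=C(\Omega,p)$ such that for each $u\in SBD^p(\Omega)$ there are a set $F\subset\Omega$ of finite perimeter with
\begin{align}\label{eq:F}
\Hd(\partial^*F)\le C\Hd(J_u),\qquad |F|\le C(\Hd(J_u))^{\frac d{d-1}},
\end{align}
a rigid motion $a$ and a function $w\in W^{1,p}(\Omega,\R^d)$ satisfying
\begin{align}\label{eq:w}
u-a=w\ \text{ a.e.\ in }\Omega\setminus F,\qquad \Vert w\Vert_{W^{1,p}(\Omega)}\le C\Vert e(u)\Vert_{L^p(\Omega)}.
\end{align}
\end{theorem}

We know of three earlier proofs of Theorem \ref{th:main}, each of which removes the jump set in stages. The original proof \cite{F} starts from the modification theorem of \cite{F0}, which bounds the jump heights, and continues with an induction over length scales and a compactness argument in $GSBV$. In \cite{CFI}, the function is interpolated in a ball on an infinite triangulation whose edges avoid the crack. This operation is repeated over the families of a Besicovitch covering, with limits taken by compactness in $SBD$. In \cite{CCS}, the approximation theorem of Chambolle, Conti and Iurlano \cite{CCI}, itself based on \cite{CCF}, is used to remove a fixed fraction of the jump set, and this step is repeated infinitely often. All three proofs need a further argument to reach a Lipschitz boundary. Recent work such as \cite{Har} takes the theorem of \cite{CCS} as its starting point.

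The proof below has only one stage. Call a ball of radius $s$ \emph{bad} if it contains more than $\eta s^{d-1}$ of the jump set, where $\eta$ is a small constant. By Vitali's lemma, all bad balls lie in one open set $O$ with perimeter at most $C\Hd(J_u)$. A ball which reaches out of $O$ cannot be bad. Around each point $x$, even on the crack, we can thus use a ball of radius just above $\dist(x,\R^d\setminus O)$, and there $u$ is close to a rigid motion on most of the volume. Gluing these rigid motions gives a smooth function whose strain is bounded pointwise by the maximal function of $e(u)$, and \eqref{eq:intro} applies.

The individual tools are known. The local estimate (Theorem \ref{th:local}) is a weak form of the Korn--Poincar\'e inequality of Chambolle, Conti and Francfort \cite{CCF}. We prove it in full, using their idea of integrating along segments that miss the crack. The reconstruction of a rigid motion from the vertices of a simplex is also standard, cf.\ \cite[Lemma 2.7]{Conti}. Balls selected by the density of the jump set appear in \cite{CFI}, and local approximations are glued on Whitney coverings in \cite{F,CCI}. Redefining a function on a superlevel set of a maximal function is the principle of Lipschitz truncation \cite{AF,BDG}. Our contribution consists of two observations. First, if the Whitney covering is adapted to the union of \emph{all} bad balls, then no ball of the covering is bad, and nothing remains to be iterated. Second, the local estimate holds with the same proof for balls that cross $\partial\Omega$, so the boundary needs no construction of its own.

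Section \ref{sec:pre} lists the classical results we use and contains two elementary lemmas. The local estimate is proved in Section \ref{sec:local}, and the gluing is carried out in Section \ref{sec:global}. In Section \ref{sec:main} we apply Korn's inequality and obtain both theorems.

\section{Preliminaries}\label{sec:pre}

From now on, $d\ge2$, $1<p<\infty$, and $\Omega\subset\R^d$ is bounded, connected and open with Lipschitz boundary. Unless stated otherwise, $C$ is a constant depending only on $\Omega$, which may change from line to line. We write $B_r(x)$ for open balls, $[y,z]$ for closed segments and $\e_1,\ldots,\e_d$ for the standard basis. The Lebesgue measure of a set $E$ is $|E|$, and its essential boundary in $\R^d$ is $\partial^*E$. A \emph{rigid motion} is always an infinitesimal one, that is, a map $a(x)=Ax+b$ with $A\in\R^{d\times d}_{\rm skew}$ and $b\in\R^d$.

\subsection{Special functions of bounded deformation}

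A function $u\in L^1(\Omega,\R^d)$ belongs to $SBD(\Omega)$ if $\frac12(Du+Du^T)$ is a finite measure of the form
$$e(u)\,{\cal L}^d+[u]\odot\nu_u\,\Hd\lfloor J_u .$$
Here $J_u$ is the jump set, $\nu_u$ its normal, $[u]$ the jump, and $\odot$ the symmetrized tensor product. The subspace $SBD^p(\Omega)$ is defined by the conditions $e(u)\in L^p$ and $\Hd(J_u)<\infty$. We always work with a finite-valued Borel representative of $u$. Only the following basic facts about these spaces are needed, see \cite[Theorem 4.5, Proposition 4.7, Theorem 7.4]{ACD}.

\begin{theorem}\label{th:slice}
Let $u\in SBD(\Omega)$.

(i) Let $\xi\in\R^d\setminus\{0\}$. For $\Hd$-a.e.\ $y\in\xi^\perp$, the function $s\mapsto u(y+s\xi)\cdot\xi$ is in $SBV(\{s:y+s\xi\in\Omega\})$. The absolutely continuous part of its derivative is $e(u)(y+s\xi)\xi\cdot\xi$, and it jumps only where $y+s\xi\in J_u$.

(ii) The approximate gradient $\nabla u$ exists a.e.\ in $\Omega$.
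\end{theorem}

\subsection{Korn's inequality and the maximal function}

We use \eqref{eq:intro} in combination with Poincar\'e's inequality, see \cite{Nitsche} for $p=2$ and, e.g., \cite[Theorem 2.1]{Conti} for general $p$.

\begin{theorem}\label{th:korn}
For each $v\in W^{1,p}(\Omega,\R^d)$ there is a rigid motion $a$ such that $\Vert v-a\Vert_{W^{1,p}(\Omega)}\le C(\Omega,p)\Vert e(v)\Vert_{L^p(\Omega)}$.
\end{theorem}

For $u\in SBD^p(\Omega)$, the Hardy--Littlewood theorem \cite[Chapter I]{Stein} states that
\begin{align}\label{eq:HL}
M(x):=\sup_{s>0}\,s^{-d}\int_{\Omega\cap B_s(x)}|e(u)|\quad\text{satisfies}\quad \Vert M\Vert_{L^p(\Omega)}\le C(d,p)\Vert e(u)\Vert_{L^p(\Omega)}.
\end{align}
We also use Vitali's covering lemma: any family of balls with bounded radii has a countable disjoint subfamily $(B_{s_i}(y_i))_i$ such that each ball of the family lies in some $B_{5s_i}(y_i)$.

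\subsection{Lipschitz sets and affine maps}

The first lemma is a form of the cone property of Lipschitz sets.

\begin{lemma}\label{lem:cone}
There are $r_0>0$, $L\ge5$ and $\kappa>0$, depending only on $\Omega$, such that for all $x\in\Omega$ and $0<r\le r_0/L$ there is a point $x^*$ with
\begin{align}\label{eq:cone}
\begin{split}
(i)&\ \ [y,z]\subset\Omega\cap B_{Lr}(x)\ \text{ for all }y\in\Omega\cap B_r(x),\ z\in B_{2r}(x^*),\\
(ii)&\ \ |\Omega\cap B_r(x)|\ge\kappa r^d.
\end{split}
\end{align}
\end{lemma}

\Proof By compactness of $\overline\Omega$ there are $r_0,\Lambda>0$ such that for each $x\in\Omega$, in suitable orthonormal coordinates,
$$\Omega\cap B_{r_0}(x)=\{(y',y_d)\in B_{r_0}(x):y_d<\psi(y')\}$$
with a $\Lambda$-Lipschitz function $\psi$. (If $B_{r_0}(x)\subset\Omega$, take $\psi$ constant.) Set $L=5+3\Lambda$ and $x^*=x-(3+3\Lambda)r\e_d$. Points $y,z$ as in (i) lie in $B_{Lr}(x)$ and satisfy $y_d-z_d>3\Lambda r>\Lambda|y'-z'|$. The segment from $y$ to $z$ therefore stays below the graph of $\psi$, which proves (i). Taking $y=x$ in (i), we see that $\Omega\cap B_r(x)$ contains the ball $x+\frac1L(B_{2r}(x^*)-x)$ of radius $2r/L$. This gives (ii). \eop

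Since $\partial\Omega$ is covered by finitely many Lipschitz graphs, we also have
\begin{align}\label{eq:bdry}
\Hd(\partial\Omega\cap B_s(y))\le Cs^{d-1}\quad\text{for all }y\in\R^d,\ s>0.
\end{align}

\begin{lemma}\label{lem:affine}
Let $c>0$ and let $E\subset B_r(x)$ be measurable with $|E|\ge cr^d$. If $\ell:\R^d\to\R^d$ is affine and $|\ell|\le t$ on $E$, then $|\ell(x)|\le C(c,d)\,t$.
\end{lemma}

\Proof Arguing by components, we may take $\ell$ scalar and nonconstant. Then $E$ lies in a slab of width $2t/|\nabla\ell|$, so that $cr^d\le(2r)^{d-1}\,2t/|\nabla\ell|$. For any $y\in E$ we obtain $|\ell(x)|\le|\ell(y)|+r|\nabla\ell|\le(1+2^d/c)\,t$. \eop

\section{The local estimate}\label{sec:local}

In this section we approximate $u$ in measure by a rigid motion on a ball, which may cross $\partial\Omega$. No perimeter bound is required at this point.

\begin{theorem}\label{th:local}
There is $C_0=C_0(\Omega)>0$ with the following property. Let $u\in SBD^p(\Omega)$, $x\in\Omega$, $0<r\le r_0/L$ and $t>0$, and put $U=\Omega\cap B_{Lr}(x)$. Then there is a rigid motion $a$ such that
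\begin{align}\label{eq:local}
\big|\{y\in\Omega\cap B_r(x):|u(y)-a(y)|>t\}\big|\le C_0\,r\Big(\frac1t\int_U|e(u)|+\Hd(J_u\cap U)\Big).
\end{align}
\end{theorem}

\Proof The only property of $\Omega$ we use is \eqref{eq:cone}(i), and the constants in this proof depend only on $d$ and $L$. Replacing $u$ by $t^{-1}u(r\,\cdot)$, we may thus assume $r=t=1$. Write $V=\Omega\cap B_1(x)$ and
$$m=\int_U|e(u)|+\Hd(J_u\cap U),\qquad \delta(y,z)=|(u(y)-u(z))\cdot(y-z)|,\qquad h=\min\{1,\delta\}.$$

\smallskip
\noindent{\bf Step I (Slicing):} For $0<|\xi|\le2L$ let $U_\xi=\{y:[y,y+\xi]\subset U\}$. We claim that
\begin{align}\label{eq:slice}
\int_{U_\xi}h(y,y+\xi)\,dy\le Cm.
\end{align}
Let $N$ be the set of all $y$ for which $[y,y+\xi]$ meets $J_u\cap U$. The points whose segment meets a given set of diameter $\tau$ lie in a box of volume $(2\tau)^{d-1}(|\xi|+2\tau)$. By the definition of Hausdorff measure, $N$ therefore has outer measure at most $C\Hd(J_u\cap U)$. On $N$ we use $h\le1$. For a.e.\ $y\in U_\xi\setminus N$, Theorem \ref{th:slice}(i) gives
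$$\delta(y,y+\xi)\le|\xi|^2\int_0^1|e(u)|(y+s\xi)\,ds .$$
Integrating in $y$ and using $U_\xi+s\xi\subset U$, we obtain \eqref{eq:slice}.

\smallskip
\noindent{\bf Step II (Choice of a simplex):} For $z\in B_1(x^*)$ let $z_0=z$ and $z_i=z+\e_i$, $1\le i\le d$. These points lie in $B_2(x^*)$. By \eqref{eq:cone}(i), the segments $[z_i,z_j]$ and $[y,z_i]$, $y\in V$, are contained in $U$. For $i<j$ the vector $\xi=z_j-z_i$ does not depend on $z$, so \eqref{eq:slice} yields $\int_{B_1(x^*)}h(z_i,z_j)\,dz\le Cm$. Moreover, the substitution $\xi=z_i-y$ gives
$$\int_{B_1(x^*)}\int_Vh(y,z_i)\,dy\,dz\le\int_{B_{2L}(0)}\int_{U_\xi}h(y,y+\xi)\,dy\,d\xi\le Cm.$$
Since $\tau\mapsto\min\{1,\tau\}$ is subadditive on $[0,\infty)$, we can fix $z\in B_1(x^*)$ such that
\begin{align}\label{eq:Delta}
\int_V\min\{1,\Delta(y)\}\,dy\le Cm,\quad\text{where}\quad\Delta(y):=\sum_{0\le i\le d}\delta(y,z_i)+\sum_{0\le i<j\le d}\delta(z_i,z_j).
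\end{align}

\smallskip
\noindent{\bf Step III (The rigid motion):} Let $S$ and $A$ be the symmetric and skew symmetric parts of the matrix with columns $u(z_i)-u(z_0)$, $1\le i\le d$. Define $a(y)=u(z_0)+A(y-z_0)$ and $g=u-a$. Then $g(z_0)=0$ and $g(z_i)=S\e_i$. As $A$ is skew symmetric, $\delta$ does not change if $u$ is replaced by $g$. In particular,
$$|S_{ii}|=\delta(z_0,z_i),\qquad|S_{ii}+S_{jj}-2S_{ij}|=\delta(z_i,z_j)\qquad(1\le i,j\le d),$$
and so $|S|\le C\sum_{0\le i<j\le d}\delta(z_i,z_j)$. For $y\in V$ and $1\le i\le d$ we have $|y-z_i|\le2L$ and
$$g(y)\cdot\e_i=(g(y)-g(z_0))\cdot(y-z_0)-(g(y)-g(z_i))\cdot(y-z_i)-S\e_i\cdot(y-z_i).$$
Hence $|u-a|\le C\Delta$ on $V$. Now \eqref{eq:local} follows from \eqref{eq:Delta} and Markov's inequality. \eop

\section{Smooth approximation outside an exceptional set}\label{sec:global}

We now glue the local rigid motions. Recall the maximal function $M$ from \eqref{eq:HL}.

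\begin{theorem}\label{th:global}
There are $c_0,C>0$, depending only on $\Omega$, with the following property. For each $u\in SBD^p(\Omega)$ with $\Hd(J_u)\le c_0$ there are a set $F\subset\Omega$ satisfying \eqref{eq:F} and $|F|<|\Omega|$, and smooth functions $v_\eps\in W^{1,\infty}(\Omega,\R^d)$, $0<\eps<r_0/2$, such that
\begin{align}\label{eq:approx}
\begin{split}
(i)&\ \ |e(v_\eps)|\le C(M+\eps)\ \text{ in }\Omega,\\
(ii)&\ \ v_\eps\to u\ \text{ a.e.\ in }\Omega\setminus F\ \text{ as }\eps\to0.
\end{split}
\end{align}
\end{theorem}

\Proof We define $F$ (Step I) and cover $\Omega$ by balls with little jump (Step II). Then we construct $v_\eps$ (Step III) and check \eqref{eq:approx} (Steps IV and V). With the constants of Lemma \ref{lem:cone} and Theorem \ref{th:local}, set
$$\eta=\frac{\kappa}{8^{d+1}C_0L^{d-1}}.$$

\smallskip
\noindent{\bf Step I (The exceptional set):} Call a ball $B_s(y)\subset\R^d$ \emph{bad} if
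$$\Hd(J_u\cap B_s(y))>\eta s^{d-1}.$$
Bad balls have bounded radii. By Vitali's lemma there are countably many disjoint bad balls $B_{s_i}(y_i)$ such that every bad ball is contained in
$$O:=\bigcup\nolimits_iB_{5s_i}(y_i).$$
We put $F=\Omega\cap O$. Disjointness gives $\sum_is_i^{d-1}\le\eta^{-1}\Hd(J_u)$. By the countable subadditivity of the perimeter and \eqref{eq:bdry},
\begin{align*}
\Hd(\partial^*F)&\le\sum\nolimits_i\Hd\big(\partial(\Omega\cap B_{5s_i}(y_i))\big)\le C\sum\nolimits_is_i^{d-1}\le C\Hd(J_u),\\
|F|\le|O|&\le C\sum\nolimits_is_i^d\le C\Big(\sum\nolimits_is_i^{d-1}\Big)^{\frac d{d-1}}\le C(\Hd(J_u))^{\frac d{d-1}}.
\end{align*}
This is \eqref{eq:F}. We choose $c_0$ so small that $|O|<\min\{|\Omega|,|B_{r_0/2}(0)|\}$. Then $|F|<|\Omega|$, and $\dist(x,\R^d\setminus O)\le r_0/2$ for all $x$.

\smallskip
\noindent{\bf Step II (Covering):} Fix $0<\eps<r_0/2$ and define
$$r(x)=\frac1L\big(\dist(x,\R^d\setminus O)+\eps\big)\in\Big[\frac\eps L,\frac{r_0}L\Big].$$
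The ball $B_{Lr(x)}(x)$ is not contained in $O$, and hence it is not bad:
\begin{align}\label{eq:good}
\Hd(J_u\cap B_{Lr(x)}(x))\le\eta\,(Lr(x))^{d-1}\quad\text{for every }x\in\Omega.
\end{align}
As $L\ge5$, the function $r$ is $\frac15$-Lipschitz, so that
\begin{align}\label{eq:comp}
|x-y|\le r(x)+r(y)\quad\Longrightarrow\quad\tfrac12r(x)\le r(y)\le2r(x).
\end{align}
Choose a maximal family of points $x_j\in\Omega$ for which the balls $B_{r_j/12}(x_j)$, with $r_j:=r(x_j)$, are disjoint. The family is finite because $r\ge\eps/L$. By maximality and \eqref{eq:comp}, every $x\in\Omega$ satisfies $|x-x_j|<\frac1{12}(r(x)+r_j)\le\frac14r_j$ for some $j$.

Take cut-off functions $\zeta_j\in C_c^\infty(B_{r_j/2}(x_j),[0,1])$ with $\zeta_j=1$ on $B_{r_j/4}(x_j)$ and $|\nabla\zeta_j|\le C/r_j$. Then $\sum_k\zeta_k\ge1$ in $\Omega$, and $\varphi_j=\zeta_j/\sum_k\zeta_k$ is a partition of unity on $\Omega$. At a point $x\in\Omega$, only the indices in
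$$I(x):=\{j:|x-x_j|<r_j/2\}$$
contribute. For these indices, \eqref{eq:comp} shows that the disjoint balls $B_{r_j/12}(x_j)$ lie in $B_{2r(x)}(x)$ and have radius at least $r(x)/24$. Consequently,
\begin{align}\label{eq:pu}
\#I(x)\le C,\qquad\tfrac12r(x)\le r_j\le2r(x),\qquad|\nabla\varphi_j(x)|\le\frac C{r(x)}\qquad(j\in I(x)).
\end{align}

\smallskip
\noindent{\bf Step III (Gluing):} Let $a_j$ be the rigid motion given by Theorem \ref{th:local} for $x_j$, $r_j$ and
$$t_j=\frac1{\eta(Lr_j)^{d-1}}\int_{\Omega\cap B_{Lr_j}(x_j)}|e(u)|+\eps r_j .$$
By the choice of $t_j$ and \eqref{eq:good},
\begin{align}\label{eq:aj}
\big|\{y\in\Omega\cap B_{r_j}(x_j):|u(y)-a_j(y)|>t_j\}\big|\le2C_0L^{d-1}\eta\,r_j^d=\frac\kappa4\Big(\frac{r_j}8\Big)^d.
\end{align}
We define
$$v_\eps=\sum\nolimits_j\varphi_j\,a_j .$$
This function is smooth and belongs to $W^{1,\infty}(\Omega,\R^d)$.

Let $x\in\Omega$, $j\in I(x)$ and $D(x):=\Omega\cap B_{r(x)/4}(x)$. By \eqref{eq:pu} we have $D(x)\subset B_{r_j}(x_j)$. By \eqref{eq:pu} and \eqref{eq:cone}(ii), the right-hand side of \eqref{eq:aj} is at most $\frac\kappa4(r(x)/4)^d\le\frac14|D(x)|$. Furthermore, $B_{Lr_j}(x_j)\subset B_{(2L+1)r(x)}(x)$, which gives $t_j\le Cr(x)(M(x)+\eps)$. Thus, for each $j\in I(x)$,
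\begin{align}\label{eq:key}
|u-a_j|\le Cr(x)(M(x)+\eps)\quad\text{on a subset of $D(x)$ of measure at least }\tfrac34|D(x)|.
\end{align}

\smallskip
\noindent{\bf Step IV (The strain):} Let $x\in\Omega$ and $j,k\in I(x)$. The two subsets provided by \eqref{eq:key} have at least half of $D(x)$ in common. In view of \eqref{eq:cone}(ii), Lemma \ref{lem:affine} applies to $a_j-a_k$ and gives
$$|a_j(x)-a_k(x)|\le Cr(x)(M(x)+\eps).$$
Fix $k\in I(x)$. Since $e(a_j)=0$ and $\sum_j\nabla\varphi_j=0$,
$$e(v_\eps)(x)=\sum\nolimits_{j\in I(x)}(a_j(x)-a_k(x))\odot\nabla\varphi_j(x).$$
Together with \eqref{eq:pu}, this proves \eqref{eq:approx}(i).

\smallskip
\noindent{\bf Step V (Convergence):} For a.e.\ $x\in\Omega\setminus F$, we have $M(x)<\infty$ and $u$ is approximately continuous at $x$. Fix such a point and let $\tau>0$. Since $x\notin O$, we have $r(x)=\eps/L$. For small $\eps$, therefore, $|u-u(x)|\le\tau$ on at least three quarters of $D(x)$. We combine this with \eqref{eq:key} and apply Lemma \ref{lem:affine} to the affine map $a_j-u(x)$. This gives
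$$|a_j(x)-u(x)|\le C\big(\tau+\eps(M(x)+\eps)\big)\quad\text{for all }j\in I(x).$$
The value $v_\eps(x)$ is a convex combination of these $a_j(x)$, so $\limsup_{\eps\to0}|v_\eps(x)-u(x)|\le C\tau$. As $\tau$ is arbitrary, \eqref{eq:approx}(ii) follows. \eop

\section{Proof of the main result}\label{sec:main}

It remains to apply the classical Korn inequality to $v_\eps$. In this section, constants may also depend on the exponents.

\smallskip
\noindent{\em Proof of Theorem \ref{th:general}.} If $\Hd(J_u)>c_0$, we take $F=\Omega$, $a=0$ and $w=0$. Otherwise let $F$ and $v_\eps$ be as in Theorem \ref{th:global}. By Theorem \ref{th:korn}, \eqref{eq:approx}(i) and \eqref{eq:HL}, there are rigid motions $a_\eps$ with
$$\Vert v_\eps-a_\eps\Vert_{W^{1,p}(\Omega)}\le C\Vert e(v_\eps)\Vert_{L^p(\Omega)}\le C\big(\Vert e(u)\Vert_{L^p(\Omega)}+\eps\big).$$
Along a sequence $\eps\to0$, the functions $v_\eps-a_\eps$ converge to some $w$, weakly in $W^{1,p}$ and, by Rellich's theorem, a.e.\ in $\Omega$. Weak lower semicontinuity gives $\Vert w\Vert_{W^{1,p}(\Omega)}\le C\Vert e(u)\Vert_{L^p(\Omega)}$.

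By \eqref{eq:approx}(ii), $a_\eps\to u-w$ a.e.\ in $\Omega\setminus F$. This set has positive measure, so the convergence takes place at $d+1$ affinely independent points. Hence $a_\eps$ converges to a rigid motion $a$, and $u-a=w$ a.e.\ in $\Omega\setminus F$. \eop

\smallskip
\noindent{\em Proof of Theorem \ref{th:main}.} Apply Theorem \ref{th:general} with $d=2$ and exponent $2$, and write $a(x)=Ax+b$. The bounds on $F$ are those in \eqref{eq:F}. Estimate \eqref{eq:main}(i) follows from \eqref{eq:w} and the embedding $W^{1,2}(\Omega)\subset L^q(\Omega)$, $q<\infty$.

The functions $u-a$ and $w$ are approximately differentiable a.e.\ and agree a.e.\ in $\Omega\setminus F$. Their approximate gradients therefore agree at a.e.\ density point of this set, that is, $\nabla u-A=\nabla w$ a.e.\ in $\Omega\setminus F$. Now \eqref{eq:w} gives \eqref{eq:main}(ii) with $p=2$, and H\"older's inequality gives it for $1\le p<2$. \eop

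\begin{rem}
{\normalfont
The proof of Theorem \ref{th:general} uses $u$ only through its measurability and through Theorem \ref{th:slice}(i) on compact segments. Both are available in Dal Maso's space $GSBD^p(\Omega)$, see \cite[Theorems 8.1 and 9.1]{DM}. The same proof therefore gives Theorem \ref{th:general} in that space, which is the setting of \cite{CCS}. Note also that the set $F$ is constructed from $\Omega$ and $J_u$ alone.
}
\end{rem}

\end{document}
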